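\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[vmargin=1in, hmargin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\demph}{\textbf}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Algebras for pushforwards of monads on finite sets}
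\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Do\~na Mateo identified the algebras of the pushforward $i_\#T$ along $i \colon \FinSet \hookrightarrow \Set$ for three families of monads $T$. We identify them for every $T$: they are the compact Hausdorff algebras, in the variety determined by $T$, whose diagonal has a neighbourhood base of tolerances. For the powerset monad these are the continuous lattices, where the topology is determined by the finitary operations. When the variety is finitely generated, we prove that this happens iff it is congruence meet-semidistributive, and we then describe the $i_\#T$-algebras without reference to topology. In particular, Lawson's theorem that a semilattice has at most one compact Hausdorff semilattice topology extends to all finitely generated congruence meet-semidistributive varieties, and to no other finitely generated variety.
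\end{abstract}

\section*{Introduction}

Which theories arise when a monad on finite sets is extended to all sets by right Kan extension? If $T$ is a monad on $\FinSet$ and $i \colon \FinSet \hookrightarrow \Set$ is the inclusion, then $\mathrm{Ran}_i(iT)$ carries a monad structure by a construction of Street~\cite{Street}. It is called the pushforward $i_\#T$. For the identity monad its algebras are the compact Hausdorff spaces, by theorems of Kennison and Gildenhuys~\cite{KG} and Manes~\cite{Manes}. The main theorem of Do\~na Mateo~\cite{DM} settles three further cases:
\begin{itemize}
    \item for $(\cdot)+E$, with $E$ a finite set, one obtains $E$-pointed compact Hausdorff spaces;
    \item for $M \times (\cdot)$, with $M$ a finite monoid, one obtains compact Hausdorff $M$-spaces;
    \item for the powerset monad one obtains the filter monad, and hence, by Day~\cite{Day}, continuous lattices.
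\end{itemize}

The third answer differs from the first two in two ways. First, it is not enough to put a compact Hausdorff topology on a semilattice and ask that the operation be continuous: Lawson~\cite{Lawson70} constructed compact semilattices that are not continuous lattices. Second, the topology is no longer extra data, since a semilattice admits at most one such topology~\cite{Lawson73}. This paper finds the missing axiom for an arbitrary $T$, and then asks when the topology is redundant.

Some things are known in general. The pushforward is the codensity monad of the forgetful functor on finite $T$-algebras~\cite{DM}, and the link between such monads and profinite algebras goes back to~\cite{KG}; see~\cite{ACMU,Reggio} for the version over Stone spaces. Di Liberti~\cite{DiLiberti} shows that algebras for codensity monads of finite structures have underlying compact Hausdorff spaces, and Lenke, Wittrock, Milius and Urbat~\cite{LWMU} obtain many codensity presentations from dualities. It is essentially formal that the $i_\#T$-algebras are the Hausdorff quotients of profinite algebras, and we claim no novelty for this. Our concern is to recognise these quotients intrinsically.

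Section~\ref{sec:all} does so for every $T$, in terms of the locally finite variety $\V_T$ whose free algebra on a finite set $Y$ is $TY$. The axiom extends Lawson's condition of having small semilattices~\cite{Lawson69}. It is a form of equicontinuity, and so is also related to the criteria for profiniteness of Stone topological algebras in~\cite{SZ,AGK}.

Section~\ref{sec:limits} contains the main argument. We put a preorder on each algebra of a finitely generated variety, and show that in an $i_\#T$-algebra the limit of an ultrafilter is a least solution of the equations that hold almost everywhere. We also show that any two compact Hausdorff algebra topologies have the same limits, up to the equivalence relation of this preorder.

Section~\ref{sec:continuous} combines these results with the tame congruence theory of Hobby and McKenzie~\cite{HM}, and introduces continuous algebras as a generalisation of continuous lattices. Altogether we prove the following, where $\cont = 2^{\aleph_0}$.

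\begin{theorem*}
    Let $T$ be any monad on $\FinSet$. Then:
    \begin{enumerate}[(i)]
        \item $\Set^{i_\#T}$ is the category of compact Hausdorff $\V_T$-algebras whose diagonal has a neighbourhood base of tolerances, and continuous homomorphisms;
        \item if $\V_T$ is finitely generated and congruence meet-semidistributive, then each $\V_T$-algebra has at most one compact Hausdorff topology making its operations continuous, and $\Set^{i_\#T}$ is the category of continuous $\V_T$-algebras and homomorphisms preserving lower limits;
        \item if $\V_T$ is not congruence meet-semidistributive, then some $\V_T$-algebra of cardinality $\cont$ underlies at least $2^{\cont}$ different $i_\#T$-algebras.
    \end{enumerate}
\end{theorem*}

Parts (ii) and (iii) give a dichotomy for finitely generated varieties, which include all three families above. The formula for limits behind (ii) is false without finite generation (Example~\ref{ex:tournaments}). We have not been able to decide whether the uniqueness statement in (ii) also needs that hypothesis.

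\section{The algebras of an arbitrary pushforward}
\label{sec:all}

Throughout the paper, $T$ is a monad on $\FinSet$ and $\hT = i_\#T$. The variety $\V_T$ has an $m$-ary operation for each element of $T\{1,\dots,m\}$, subject to the equations expressing the unit and Kleisli composition of $T$. Its free algebra on a finite set $Y$ is $TY$, and we write $TX$ for the free algebra on an infinite set $X$ as well. Thus $\V_T$ is \demph{locally finite}: its finitely generated members are finite. Up to term equivalence, every locally finite variety arises in this way. Empty algebras are allowed when there are no constants.

\subsection{Small tolerances}

A \demph{compact algebra} is an algebra with a compact Hausdorff topology for which all operations are continuous. It is \demph{profinite} if it is isomorphic to a closed subalgebra of a product of finite discrete algebras. The neighbourhoods of the diagonal of a compact Hausdorff space are the \demph{entourages} of its unique uniformity. For a binary relation $\rho$, we write $\rho^m$ for the $m$-fold relational composite and $\rho[a]$ for $\{x \mid (a,x) \in \rho\}$.

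\begin{definition}
    A \demph{tolerance} on an algebra $A$ is a reflexive, symmetric relation that is a subalgebra of $A \times A$. A \demph{Lawson algebra} is a compact $\V_T$-algebra in which every entourage contains an entourage that is a tolerance.
\end{definition}

The subalgebra generated by a symmetric entourage is a tolerance. So the condition says that for each entourage $E$ there is an entourage $D$ such that all term operations, of all arities at once, send coordinatewise $D$-close tuples to $E$-close elements. Note that if $\rho$ is a tolerance on a compact algebra, then so are $\rho^2$ and the closure of $\rho$.

\begin{lemma}\label{lem:quotient}
    Profinite $\V_T$-algebras are Lawson. If $q \colon P \to A$ is a continuous surjective homomorphism of compact algebras and $P$ is Lawson, then so is $A$.
\end{lemma}
\begin{proof}
    The open congruences of a profinite algebra form a base of entourages, which gives the first claim.

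    For the second, let $E$ be an entourage of $A$. As $q$ is uniformly continuous, there is a tolerance entourage $\sigma$ of $P$ whose image $\rho = (q \times q)(\sigma)$ satisfies $\rho^2 \subseteq E$. Since $q$ is a surjective homomorphism, $\rho$ is a tolerance. For $a \in A$, the set $\rho[a]$ is the image of the neighbourhood $\bigcup_{q(p)=a} \sigma[p]$ of the fibre over $a$. It is therefore a neighbourhood of $a$, because $q$ is a closed surjection. The tolerance $\rho^2$ contains every $\rho[a] \times \rho[a]$, so it is an entourage.
\end{proof}

\subsection{The Eilenberg--Moore category}

The set $\hT X$ is the limit of the sets $TY$, indexed by the functions $g \colon X \to Y$ with $Y$ finite. As in~\cite{DM}, let $\ang{g} \colon \hT X \to TY$ be the projection at $g$. The action of $\hT$ on a function $f$, the unit $\eta$ and the multiplication $\mu$ are determined by
\begin{equation}\label{eq:structure}
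    \ang{g} \cdot \hT f = \ang{gf}, \qquad
    \ang{g} \cdot \eta_X = \eta^T_Y \cdot g, \qquad
    \ang{g} \cdot \mu_X = \mu^T_Y \cdot \ang{\ang{g}}.
\end{equation}
Being a limit of finite algebras, $\hT X$ is a profinite $\V_T$-algebra. By~\eqref{eq:structure}, the maps $\hT f$ and $\mu_X$ are continuous homomorphisms.

\begin{lemma}\label{lem:free}
    If $A$ is a Lawson algebra, then every function $f \colon X \to A$ extends along $\eta_X$ to a unique continuous homomorphism $\hT X \to A$.
\end{lemma}
\begin{proof}
    Let $j \colon TX \to \hT X$ be the homomorphism extending $\eta_X$, so that $\ang{g} \cdot j = Tg$. Any finitely many functions from $X$ to finite sets factor through one surjection $g$ onto a finite set, and $Tg$ is then surjective. Hence $j$ has dense image, which gives uniqueness. It also follows that $\hT X$ is the Hausdorff completion of $TX$ for the uniformity based on the kernels of the maps $Tg$. So it suffices to show that the homomorphism $\bar f \colon TX \to A$ extending $f$ is uniformly continuous; its continuous extension is then a homomorphism by density.

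    Let $\rho$ be a tolerance entourage of $A$. By compactness, $A$ has a finite partition into sets $S$ with $S \times S \subseteq \rho$. Pulling it back along $f$ gives a surjection $g \colon X \to Y$ onto a finite set. If $r$ is a section of $g$, then $(f(x), frg(x)) \in \rho$ for all $x \in X$. Since $\rho$ is a subalgebra,
    \[\bigl(\bar f(t),\, (\bar f \cdot Tr \cdot Tg)(t)\bigr) \in \rho \qquad \text{for all } t \in TX.\]
    Thus $Tg(t) = Tg(t')$ implies $(\bar f(t), \bar f(t')) \in \rho^2$. The relations $\rho^2$ form a base of entourages, so we are done.
\end{proof}

\begin{theorem}\label{thm:all}
    For every monad $T$ on $\FinSet$, the category $\Set^{i_\#T}$ is isomorphic over $\Set$ to the category of Lawson algebras and continuous homomorphisms.
\end{theorem}
\begin{proof}
    For a Lawson algebra $A$, let $\xi_A \colon \hT A \to A$ be the continuous homomorphism extending $1_A$. Both $\xi_A \cdot \mu_A$ and $\xi_A \cdot \hT \xi_A$ are continuous homomorphisms extending $\xi_A$ along $\eta_{\hT A}$. They are therefore equal, and $(A,\xi_A)$ is a $\hT$-algebra.

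    If $h \colon A \to B$ is a continuous homomorphism of Lawson algebras, then $h \cdot \xi_A = \xi_B \cdot \hT h$, since both sides extend $h$. Conversely, if a function $h$ satisfies this equation then $h \cdot \xi_A$ is a continuous homomorphism. So is $h$, because $\xi_A$ is a surjective homomorphism and a quotient map. We have a full and faithful functor, and taking $h$ to be an identity function shows that it is injective on objects.

    Now let $(A,\xi)$ be any $\hT$-algebra, and let $\pi_1, \pi_2 \colon K \to \hT A$ be the kernel pair of $\xi$. Consider the continuous homomorphism
    \[(\mu_A \cdot \hT\pi_1,\ \mu_A \cdot \hT\pi_2) \colon \hT K \to \hT A \times \hT A.\]
    Composing with $\eta_K$ shows that its image contains $K$. The image is contained in $K$ because $\xi \cdot \mu_A \cdot \hT\pi_l = \xi \cdot \hT(\xi \pi_l)$ does not depend on $l$. So $K$ is a closed congruence. The quotient $A \cong \hT A/K$ is then a $\V_T$-algebra and a compact Hausdorff space. Its operations are continuous, since every finite power of $\xi$ is a continuous surjection of compact Hausdorff spaces and hence a quotient map. By Lemma~\ref{lem:quotient}, $A$ is Lawson. Finally, $\xi$ is a continuous homomorphism extending $1_A$, so $\xi = \xi_A$.
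\end{proof}

\begin{examples}
    The three cases of~\cite{DM} are recovered as follows.
    \begin{enumerate}[(i)]
        \item For $(\cdot)+E$, the only operations are constants and projections. Every symmetric entourage is a tolerance, so every compact algebra is Lawson.
        \item For $M \times (\cdot)$, a symmetric entourage $D$ contains the tolerance
        \[\{(x,y) \mid (mx,my) \in D \text{ for all } m \in M\},\]
        which is an entourage because $M$ is finite. Again every compact algebra is Lawson.
        \item For the powerset monad, $\V_T$ consists of the semilattices with identity; we write the operation as a meet. If $\rho$ is a tolerance then $\rho[a]$ is closed under binary meets, so a Lawson algebra has small semilattices. The compact semilattices with identity that have small semilattices are the continuous lattices in their Lawson topologies, and they embed in powers of $([0,1],\min)$ \cite[\S VI-3]{Gierz}. Since $|x-y| \leq \varepsilon$ defines a tolerance on $([0,1],\min)$, they are all Lawson algebras.
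    \end{enumerate}
\end{examples}

\section{Recovering limits from the operations}
\label{sec:limits}

We now assume that $\V_T$ is \demph{finitely generated}, that is, generated as a variety by one finite algebra. Equivalently, $T$ is a submonad of the endomorphism monad $Y \mapsto Q^{Q^Y}$ of a finite set $Q$. For this section, fix a generating algebra $Q$ and an integer $n \geq \max(|Q|,1)$.

In a continuous lattice, limits can be read off from the order because a point has small closed neighbourhoods with least elements. If $c$ is the least element of $N$, then $x \mapsto x \wedge c$ is constant on $N$. Our first task is to find a substitute for this when the operation is neither associative nor commutative.

\subsection{Idempotent magmas}

A \demph{magma} is a set with a binary operation. It is \demph{idempotent} if $xx = x$ for all $x$. Let $\M_n$ be the variety generated by the idempotent magmas with at most $n$ elements; it is locally finite. The next lemma is a known iteration trick from Bulatov's work on constraint satisfaction, presented in~\cite{Brady}.

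\begin{lemma}\label{lem:s}
    There is a magma term $s(x,y)$, in which both variables occur, such that $\M_n$ satisfies
    \begin{equation}\label{eq:s}
        s(x,s(x,y)) = s(x,y) = s(s(x,y),x).
    \end{equation}
\end{lemma}
\begin{proof}
    For a binary term $t$, let $t^*(x,y)$ be the result of applying $t(x,-)$ to $y$ exactly $n!$ times. The $n!$-th power of a self-map of a set with at most $n$ elements is idempotent, so $\M_n$ satisfies $t^*(x,t^*(x,y)) = t^*(x,y)$. Put
    \[p(x,y) = (xy)^*, \qquad q(x,y) = p(x,p(y,x)), \qquad s = q^*.\]
    The first equation of~\eqref{eq:s} is then immediate. We also have $p(x,q(x,y)) = q(x,y)$, and so
    \[q(q(x,y),x) = p\bigl(q(x,y),\,p(x,q(x,y))\bigr) = q(x,y).\]
    As $s(x,y)$ has the form $q(x,z)$, the map $q(s(x,y),-)$ sends $x$ to $s(x,y)$. It also fixes $s(x,y)$, which gives the second equation.
\end{proof}

The point of the following proposition is that one term serves for all $N$, however large.

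\begin{proposition}\label{prop:collapse}
    There is a magma term $w(x,y_1,\dots,y_{n-1})$, in which $x$ occurs, with the following property. For every nonempty compact magma $N \in \M_n$, and in particular every nonempty finite one, there is $\bar c \in N^{n-1}$ such that $w(-,\bar c)$ is constant on $N$.
\end{proposition}
\begin{proof}
    It is enough to treat finite $N$. Indeed, for compact $N$, the finite case and local finiteness show that the closed sets $\{\bar c \mid w(x,\bar c) = w(x',\bar c)\}$, for $x,x' \in N$, have the finite intersection property.

    We use induction on $n$, taking $w = x$ for $n = 1$. Let $n \geq 2$, let $w'$ be the term for $n-1$, and let $s$ be as in Lemma~\ref{lem:s}. Obtain $w$ from $w'$ by replacing each product $uv$ with $s(y_{n-1},uv)$, and the variable $x$ with $s(y_{n-1},x)$. Then $x$ occurs in $w$.

    The required property passes to quotients, so we may take $N$ to be free on a nonempty finite set. It is then a subdirect product of finitely many idempotent magmas $N_j$ with $|N_j| \leq n$. Call $d \in N_j$ \emph{neutral} if $s(d,y) = y$ for all $y \in N_j$. In that case~\eqref{eq:s} gives $s(y,d) = s(s(d,y),d) = s(d,y) = y$ as well. Moreover, if $s(x,y) = d$ is neutral, then
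    \[x = s(x,d) = s(x,s(x,y)) = d \qquad \text{and} \qquad y = s(d,y) = s(x,y) = d.\]

    List the elements of $N$ as $z_1,\dots,z_m$, and put $c = s(z_1,s(z_2,\dots,s(z_{m-1},z_m)\dots))$. If the coordinate $c_j$ is neutral, the previous paragraph shows that $N_j = \{c_j\}$. If not, $s(c_j,-)$ is an idempotent map other than the identity, so it is not surjective. In both cases $s(c_j,N_j)$ has at most $n-1$ elements.

    Give $N' = s(c,N)$ the operation $u * v = s(c,uv)$. It is a submagma of the product of the similarly defined idempotent magmas on the sets $s(c_j,N_j)$, so $N' \in \M_{n-1}$. Choose $\bar c\,'$ in $N'$ such that $w'(-,\bar c\,')$, computed with $*$, is constant on $N'$. By construction, $w(x,\bar c\,',c)$ is the value of this map at $s(c,x)$. It is therefore independent of $x \in N$.
\end{proof}

\subsection{A preorder on each algebra}

A \demph{polynomial} of an algebra $A$ is a term operation in which some of the variables may have been replaced by elements of $A$. Polynomials preserve tolerances, and are continuous if $A$ is a compact algebra. Following~\cite[Ch.~7]{HM}, a \demph{$2$-snag} of $A$ is a pair $(a,b)$ of distinct elements for which some binary polynomial $p$ satisfies
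\[p(a,a) = p(a,b) = p(b,a) = a \qquad \text{and} \qquad p(b,b) = b.\]

\begin{lemma}\label{lem:retract}
    Let $(a,b)$ be a $2$-snag of $A \in \V_T$. There are a unary polynomial $e$ with $e \circ e = e$, and a binary polynomial $(x,y) \mapsto xy$, such that $U = e(A)$ is closed under this product, $U \in \M_n$, and $a, b \in U$ satisfy $ab = ba = a$.
\end{lemma}
\begin{proof}
    Let $p(x,y) = t(x,y,\bar d)$ witness the $2$-snag, where $t$ is a term. With $m = n!$, define
    \[\delta(x) = p(x,x), \qquad e = \delta^{m}, \qquad xy = \delta^{2m-1}(p(x,y)).\]
    Then $xy \in e(A)$ for all $x$ and $y$. Since $\delta$ fixes $a$ and $b$, these lie in $U$ and $ab = ba = a$.

    Make the same definitions in $Q$, with any tuple of elements of $Q$ in place of $\bar d$. There $e \circ e = e$ and $xx = e(x)$, so $e(Q)$ is an idempotent magma with at most $n$ elements. Hence, for each identity $u = v$ of $\M_n$, the equations
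    \[e(e(x)) = e(x) \qquad \text{and} \qquad u(e(x_1),\dots,e(x_l)) = v(e(x_1),\dots,e(x_l))\]
    hold in $Q$ for all values of the variables and of the parameters. They are thus identities of $\V_T$, and hold in $A$.
\end{proof}

\begin{definition}
    For $u,v \in A$, write $u \sqsubseteq v$ if there is no unary polynomial $f$ for which $(f(v),f(u))$ is a $2$-snag. Write $u \equiv v$ if $u \sqsubseteq v$ and $v \sqsubseteq u$.
\end{definition}

\begin{example}\label{ex:order}
    In a meet-semilattice, the $2$-snags are the pairs $(a,b)$ with $a < b$. Polynomials are monotone, so $u \leq v$ implies $u \sqsubseteq v$. The converse follows by taking $f(x) = u \wedge x$. So $\sqsubseteq$ is the usual order.
\end{example}

\begin{lemma}\label{lem:preorder}
    On every $A \in \V_T$, the relation $\sqsubseteq$ is a preorder, and $\equiv$ is the largest congruence that contains no $2$-snag.
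\end{lemma}
\begin{proof}
    Reflexivity is clear. Suppose that $u_1 \sqsubseteq u_2 \sqsubseteq u_3$ and that $(a,b) = (f(u_3),f(u_1))$ is a $2$-snag. Apply Lemma~\ref{lem:retract}, and put $f'(x) = s(b,e(f(x)))$, with $s$ computed in $U$. Then $f'(u_1) = b$ and $f'(u_3) = a$. By~\eqref{eq:s}, the element $d = f'(u_2)$ satisfies $s(b,d) = s(d,b) = d$. If $d \neq b$, then $(d,b)$ is a $2$-snag, contradicting $u_1 \sqsubseteq u_2$. If $d = b$, then $(a,d)$ is a $2$-snag, contradicting $u_2 \sqsubseteq u_3$. This proves transitivity.

    Unary polynomials preserve $\sqsubseteq$, so the equivalence relation $\equiv$ is a congruence. Taking $f$ to be the identity shows that it contains no $2$-snag. Any other congruence without $2$-snags is symmetric and preserved by unary polynomials, so it is contained in $\equiv$.
\end{proof}

\subsection{Limits of ultrafilters}

\begin{definition}
    Let $\U$ be an ultrafilter on an algebra $A$. An element $v$ is an \demph{equational limit} of $\U$ if $f(v) = f'(v)$ whenever $f$ and $f'$ are unary polynomials that agree on a member of $\U$.
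\end{definition}

These are the limits of $\U$ in the Zariski topology of $A$. In a compact algebra the solution set of an equation is closed, so the topological limit is an equational limit. There may be many others.

The next two proofs share some notation. Given a $2$-snag $(a,b)$, take $e$ and $U$ from Lemma~\ref{lem:retract}. As the set of fixed points of $e$, the magma $U$ is closed in every compact algebra topology on $A$. Put $k = n-1$ and $\bar b = (b,\dots,b) \in U^k$, and define
\[Z(\bar c) = \{x \in U \mid w(x,\bar c) = w(b,\bar c)\} \quad (\bar c \in U^k), \qquad h(x) = w(x,\bar b) \quad (x \in U).\]
The set $\{(x,\bar c) \mid x \in Z(\bar c)\}$ is closed in $U \times U^k$ for every such topology. Since $x$ occurs in $w$ and $\{a,b\}$ is a semilattice in which $a$ is absorbing,
\begin{equation}\label{eq:h}
    h(a) = a, \qquad h(b) = b, \qquad a \notin Z(\bar b) = h^{-1}\{b\}.
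\end{equation}

\begin{theorem}\label{thm:least}
    Let $\V_T$ be finitely generated, and let $\U$ be an ultrafilter converging to $u$ in a Lawson algebra $A$. Then $u \sqsubseteq v$ for every equational limit $v$ of $\U$.
\end{theorem}
\begin{proof}
    Suppose that $(a,b) = (f(v),f(u))$ is a $2$-snag. Replacing $f$ by $e \circ f$, we may assume that $f$ takes values in $U$. Let $\rho$ be a closed tolerance entourage, and put $N = \rho[b] \cap U$. This is a closed neighbourhood of $b$ in $U$, and it is a submagma because $bb = b$. Proposition~\ref{prop:collapse} gives $\bar c \in N^k$ with $N \subseteq Z(\bar c)$. The equation $w(f(x),\bar c) = w(b,\bar c)$ therefore holds on $f^{-1}N$, which belongs to $\U$. So it holds at $v$, that is, $a \in Z(\bar c)$.

    Since $\rho$ can be taken arbitrarily small, the closed set $\{\bar c \mid a \in Z(\bar c)\}$ contains $\bar b$. This contradicts~\eqref{eq:h}.
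\end{proof}

In a compact algebra that is not Lawson, $b$ need not have small neighbourhoods that are submagmas. As in the classical theory of compact semilattices~\cite[Ch.~VI]{Gierz}, we use countable intersections of neighbourhoods instead. The work lies in showing that these are still large enough.

\begin{theorem}\label{thm:two}
    Let $\V_T$ be finitely generated, and let $\tau$ and $\tau'$ be two topologies that make $A \in \V_T$ a compact algebra. If an ultrafilter converges to $u$ in $\tau$ and to $v$ in $\tau'$, then $u \equiv v$.
\end{theorem}
\begin{proof}
    By symmetry, it suffices to prove $u \sqsubseteq v$. Suppose that $(a,b) = (f(v),f(u))$ is a $2$-snag. The image of the given ultrafilter under $e \circ f$ is an ultrafilter $\W$ on $U$ that converges to $b$ in $\tau$ and to $a$ in $\tau'$. We work in $U$ from now on, and topological terms refer to $\tau$ unless $\tau'$ is named.

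    \emph{Step 1: a coherent choice of parameters.} Let $F_m$ be the free $\M_n$-magma on $v_0,\dots,v_m$, and let $C_m$ be the set of $\bar t \in F_m^k$ for which $w(-,\bar t)$ is constant on $F_m$. It is finite, and nonempty by Proposition~\ref{prop:collapse}. The homomorphism $F_m \to F_{m-1}$ that sends $v_m$ to $v_0$ and fixes the other generators is surjective, so it maps $C_m$ into $C_{m-1}$. By K\"onig's lemma there is a compatible sequence of tuples $\bar t_m \in C_m$.

    For $x_1,\dots,x_m \in U$, let $\gamma(x_1,\dots,x_m) \in U^k$ be the value of $\bar t_m$ at $(b,x_1,\dots,x_m)$. For each $m$ this is a continuous function of $(x_1,\dots,x_m)$, and
    \begin{gather}
        \gamma(\,) = \bar b, \qquad \gamma(x_1,\dots,x_{m-1},b) = \gamma(x_1,\dots,x_{m-1}), \label{eq:coherent}\\
        x_1,\dots,x_m \in Z(\gamma(x_1,\dots,x_m)). \label{eq:contains}
    \end{gather}

    \emph{Step 2: a small closed submagma.} Let $O$ be a neighbourhood of $b$. Since $bb = b$, there are closed neighbourhoods $O \supseteq N_1 \supseteq N_2 \supseteq \cdots$ of $b$ with $N_{j+1}N_{j+1} \subseteq N_j$. Their intersection $N$ is a closed submagma containing $b$.

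    For each $j$, the set of pairs $(x,\bar c)$ with $x \in Z(\bar c)$ and $h(x) \notin \operatorname{int} N_j$ is compact. By~\eqref{eq:h}, its projection to $U^k$ does not contain $\bar b$. So $\bar b$ has an open neighbourhood $P_j$ such that
    \begin{equation}\label{eq:P}
        \bar c \in \overline{P_j} \ \text{ and } \ x \in Z(\bar c) \quad \implies \quad h(x) \in N_j.
    \end{equation}

    \emph{Step 3: $a$ is in the $\tau'$-closure of $N$.} Let $O'$ be a $\tau'$-closed $\tau'$-neighbourhood of $a$. Since $h(a) = a$, the set $h^{-1}O'$ belongs to $\W$. We choose $x_1,x_2,\ldots \in h^{-1}O'$ recursively so that
    \[\gamma(x_j,\dots,x_m) \in P_j \qquad \text{whenever } 1 \leq j \leq m.\]
    Given $x_1,\dots,x_{m-1}$, these $m$ conditions on $x_m$ define an open set. By~\eqref{eq:coherent} and the conditions at the previous stage, that set contains $b$. It therefore belongs to $\W$ and meets $h^{-1}O'$, so the recursion can continue.

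    For each $j$, let $\bar c_j \in \overline{P_j}$ be a cluster point of the sequence $(\gamma(x_j,\dots,x_m))_{m \geq j}$. If $l \geq j$, then by~\eqref{eq:contains} this sequence eventually lies in the closed set $\{\bar c \mid x_l \in Z(\bar c)\}$. Hence $x_l \in Z(\bar c_j)$ for all $l \geq j$.

    Now let $z$ be a $\tau'$-cluster point of $(x_l)$. The sets $Z(\bar c_j)$ and $h^{-1}O'$ are $\tau'$-closed, so they all contain $z$. By~\eqref{eq:P}, $h(z) \in N \cap O'$. As $O'$ was arbitrary, $a$ is in the $\tau'$-closure of $N$.

    \emph{Step 4: conclusion.} Proposition~\ref{prop:collapse} gives $\bar c \in N^k \subseteq O^k$ with $N \subseteq Z(\bar c)$. Since $Z(\bar c)$ is $\tau'$-closed, Step~3 shows that $a \in Z(\bar c)$. As $O$ was arbitrary, the closed set $\{\bar c \mid a \in Z(\bar c)\}$ contains $\bar b$, contradicting~\eqref{eq:h}.
\end{proof}

\section{When the topology is redundant}
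\label{sec:continuous}

By Theorem~\ref{thm:two}, an algebra in a finitely generated variety on which $\equiv$ is equality has at most one compact algebra topology. We now determine when this applies to a whole variety, and show that uniqueness fails badly otherwise. Finite generation is no longer assumed unless stated.

A variety is \demph{congruence meet-semidistributive} if the congruence lattice of each of its members satisfies
\[\alpha \wedge \beta = \alpha \wedge \gamma \implies \alpha \wedge \beta = \alpha \wedge (\beta \vee \gamma).\]
Examples include every variety with a semilattice term or a majority term, such as lattices and median algebras. The varieties of $E$-pointed sets and of $M$-sets are not examples, and neither is any nontrivial variety of groups or modules. We need the following facts from~\cite[Thm.~2.8, Chs.~4 and~5, Thms.~7.2 and~9.10]{HM}.

\begin{theorem}[Hobby, McKenzie]\label{thm:HM}
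    Let $\alpha$ be a minimal nontrivial congruence on a finite algebra $B$. There are an idempotent unary polynomial $e$ and an $\alpha$-class $C$ such that $N = e(B) \cap C$ has at least two elements, and the polynomials of $B$ that preserve $N$ restrict to exactly the polynomials of one of the following structures on $N$:
    \textup{(1)}~a group action; \textup{(2)}~a vector space over a finite field; \textup{(3)}~a two-element Boolean algebra; \textup{(4)}~a two-element lattice; \textup{(5)}~a two-element semilattice.

    The number of the case depends only on $\alpha$, and is called its type. The type is $3$, $4$ or $5$ iff $\alpha$ contains a $2$-snag. A locally finite variety is congruence meet-semidistributive iff none of its finite members has a minimal nontrivial congruence of type $1$ or $2$.
\end{theorem}

\subsection{Continuous algebras}

\begin{proposition}\label{prop:unique}
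    Let $\V_T$ be finitely generated and congruence meet-semidistributive, and let $A \in \V_T$. Then $\sqsubseteq$ is a partial order on $A$, and at most one topology makes $A$ a compact algebra.
\end{proposition}
\begin{proof}
    Suppose that $u \equiv v$ and $u \neq v$. The subalgebra $B$ generated by $u$ and $v$ is finite, and the restriction of $\equiv$ to $B$ contains a minimal nontrivial congruence. By Theorem~\ref{thm:HM}, this contains a $2$-snag of $B$, which is also a $2$-snag of $A$. That contradicts Lemma~\ref{lem:preorder}, so $\equiv$ is equality. By Theorem~\ref{thm:two}, any two compact algebra topologies on $A$ now have the same ultrafilter limits, so they coincide.
\end{proof}

We can therefore say which algebras underlie an $i_\#T$-algebra using only their operations.

\begin{definition}
    Let $A$ be as in Proposition~\ref{prop:unique}. The \demph{lower limit} $\liminf \U$ of an ultrafilter $\U$ on $A$ is its $\sqsubseteq$-least equational limit, if there is one. When all lower limits exist, a tolerance $\rho$ is \demph{wide} if $\rho[\liminf \U] \in \U$ for every ultrafilter $\U$. The algebra $A$ is \demph{continuous} if
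    \begin{enumerate}[(i)]
        \item every ultrafilter on $A$ has a lower limit, and
        \item for all distinct $a,b \in A$ and all $m \geq 1$, there is a wide tolerance $\rho$ with $(a,b) \notin \rho^m$.
    \end{enumerate}
    A function $h$ between continuous algebras \demph{preserves lower limits} if, for every $\U$, it sends $\liminf \U$ to the lower limit of the image ultrafilter $h(\U)$.
\end{definition}

The two conditions play the parts of completeness and of approximation by way-below elements in the definition of a continuous lattice.

\begin{theorem}\label{thm:continuous}
    If $\V_T$ is finitely generated and congruence meet-semidistributive, then $\Set^{i_\#T}$ is isomorphic over $\Set$ to the category of continuous $\V_T$-algebras and homomorphisms preserving lower limits.
\end{theorem}
\begin{proof}
    Let $A$ be a Lawson algebra. By Theorem~\ref{thm:least}, the limit of each ultrafilter is its lower limit. Hence every tolerance entourage is wide, and condition (ii) holds because the uniformity is Hausdorff. So $A$ is continuous. It also follows that a homomorphism of Lawson algebras is continuous iff it preserves lower limits. In view of Theorem~\ref{thm:all} and Proposition~\ref{prop:unique}, it remains to give every continuous algebra $A$ a topology that makes it Lawson.

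    Wide tolerances are closed under finite intersections. We claim that for each wide $\rho$ there is a wide $\sigma$ with $\sigma^4 \subseteq \rho^2$. Otherwise, some ultrafilter on $A \times A$ contains $\sigma^4 \setminus \rho^2$ for every wide $\sigma$. Let $x$ and $y$ be the lower limits of its two projections. For each wide $\sigma$ there is then a pair $(x',y') \in \sigma^4 \setminus \rho^2$ with $(x,x') \in \sigma$ and $(y,y') \in \sigma$. Thus $(x,y) \in \sigma^6$ for every wide $\sigma$, and so $x = y$. Taking $\sigma = \rho$ now gives $(x',y') \in \rho^2$, a contradiction.

    By the claim and condition (ii), the tolerances $\rho^2$ with $\rho$ wide form a base for a Hausdorff uniformity on $A$. Every ultrafilter converges to its lower limit, so $A$ is compact. The operations preserve each basic entourage, so they are uniformly continuous. Hence $A$ is a Lawson algebra.
\end{proof}

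For the powerset monad, $\sqsubseteq$ is the semilattice order by Example~\ref{ex:order}. The continuous algebras are then the continuous lattices, and in these $\liminf \U$ is the usual $\bigvee_{S \in \U} \bigwedge S$, since both are the limit of $\U$ in the Lawson topology~\cite[\S III-3]{Gierz}.

\subsection{Algebras with many topologies}

The converse holds for every $T$. We extend discontinuous automorphisms from a power of the set $N$ of Theorem~\ref{thm:HM} to a profinite algebra. The sets $p(N^m)$ in the proof are the multitraces of Kearnes, Kiss and Valeriote~\cite{KKV}.

\begin{theorem}\label{thm:many}
    If $\V_T$ is not congruence meet-semidistributive, then some $A \in \V_T$ of cardinality $\cont$ has at least $2^{\cont}$ different topologies that make it a profinite algebra.
\end{theorem}
\begin{proof}
    Take a finite $B \in \V_T$ with a minimal nontrivial congruence $\alpha$ of type $1$ or $2$, and let $e$, $C$ and $N$ be as in Theorem~\ref{thm:HM}. Let $\mathbf{N}$ be the algebra on $N$ whose operations are the restrictions of the polynomials of $B$ that preserve $N$.

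    We first note a separation property. \emph{If $(x,y) \in \alpha$ and $x \neq y$, then some unary polynomial $f$ maps the $\alpha$-class of $x$ into $N$ and has $f(x) \neq f(y)$.} Indeed, $(x,y)$ generates $\alpha$, so two distinct elements of $N$ are joined by a chain whose links have the form $\{p(x),p(y)\}$ for unary polynomials $p$. Applying $e$ fixes the endpoints and moves the chain into $N$. Some link remains nontrivial, and we take $f = e \circ p$ for that link.

    Let the polynomials of $B$ act coordinatewise on $B^\omega$, and put
    \[A = \{p(u_1,\dots,u_m) \mid m \geq 1,\ p \text{ an $m$-ary polynomial of } B,\ u_1,\dots,u_m \in N^\omega\}.\]
    This is a subalgebra of $B^\omega$ containing $N^\omega$, so it has cardinality $\cont$. It is the union of the sets $p(N^m)^\omega$, of which there are finitely many. So it is closed, and is a metrisable profinite algebra.

    We claim that each automorphism $\theta$ of $\mathbf{N}^\omega$ extends to an automorphism $\theta^+$ of $A$, given by $\theta^+(p(\bar u)) = p(\theta \bar u)$. To see that this is well defined, suppose that $p(\bar u) = q(\bar u)$; adding dummy variables lets us use one tuple $\bar u$ on both sides. Suppose that $p(\theta\bar u)$ and $q(\theta \bar u)$ have different entries $x$ and $y$ in some coordinate. Each of $p(N^m)$ and $q(N^m)$ lies in a single $\alpha$-class, and the classes are the same because $p(\bar u) = q(\bar u)$. In particular $(x,y) \in \alpha$. For $f$ as in the separation property, $f \circ p$ and $f \circ q$ restrict to operations of $\mathbf{N}$. Therefore
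    \[f(p(\theta \bar u)) = \theta(f(p(\bar u))) = \theta(f(q(\bar u))) = f(q(\theta \bar u)),\]
    contradicting $f(x) \neq f(y)$. So $\theta^+$ is well defined. It is a homomorphism because polynomials are closed under the operations, and its inverse is $(\theta^{-1})^+$.

    Next, $\mathbf{N}^\omega$ has $2^\cont$ automorphisms. In type $2$, any linear automorphism fixing the constant sequences is one. The constant sequences have a linear complement of dimension $\cont$, and we can permute a basis of it arbitrarily. In type $1$, with group $G \leq \mathrm{Sym}(N)$, any $G$-equivariant permutation fixing the constant sequences is one. The nonconstant sequences form $\cont$ orbits of finitely many isomorphism types, so there are $\cont$ mutually isomorphic orbits, which we can permute arbitrarily.

    Thus $A$ has $2^\cont$ automorphisms. At most $\cont$ of them are homeomorphisms, since $A$ is compact and metrisable. So the orbit of its topology under the automorphism group has $2^\cont$ elements, and each of them makes $A$ profinite.
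\end{proof}

Theorem~\ref{thm:all}, Proposition~\ref{prop:unique} and Theorems~\ref{thm:continuous} and~\ref{thm:many}, with Lemma~\ref{lem:quotient}, prove the theorem in the introduction. They also give the following characterisation.

\begin{corollary}\label{cor:iff}
    If $\V_T$ is finitely generated, the following are equivalent:
    \begin{enumerate}[(i)]
        \item $\V_T$ is congruence meet-semidistributive;
        \item each member of $\V_T$ has at most one topology making it a compact algebra;
        \item the forgetful functor $\Set^{i_\#T} \to \V_T$ is injective on objects;
        \item each member of $\V_T$ has at most one topology making it a profinite algebra.
    \end{enumerate}
    The implications \textup{(ii)} $\Rightarrow$ \textup{(iii)} $\Rightarrow$ \textup{(iv)} $\Rightarrow$ \textup{(i)} hold for every $T$.
\end{corollary}

\subsection{The role of finite generation}

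We end by showing that Theorem~\ref{thm:least} cannot be extended to all monads on $\FinSet$, even when the variety is congruence meet-semidistributive.

\begin{example}\label{ex:tournaments}
    A \demph{tournament} is a commutative magma in which $xy \in \{x,y\}$ for all $x$ and $y$. An $m$-generated tournament has at most $m$ elements, so tournaments generate a locally finite variety. It satisfies $xx = x$, $xy = yx$ and $x(xy) = xy$. A congruence relating distinct elements $x$ and $y$ therefore contains a $2$-snag, namely $(xy,x)$ or $(xy,y)$. By Theorem~\ref{thm:HM}, the variety is congruence meet-semidistributive.

    By Erd\H{o}s~\cite{Erdos}, for each $l \geq 1$ there is a finite tournament $R_l$ in which every set $S$ of at most $l$ elements admits some $x \notin S$ with $xc = x$ for all $c \in S$. Adjoin an absorbing element $0$ to each $R_l$. Let $R = \prod_l R_l$, and let $A = R \cup \{0\}$ be the profinite subalgebra of $\prod_l (R_l \cup \{0\})$ obtained by adding the zero sequence. For finite $S \subseteq R$, put
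    \[D_S = \{x \in R \mid \text{for some } l, \text{ we have } x_l c_l = x_l \neq c_l \text{ for all } c \in S\}.\]
    These sets are nonempty and decrease as $S$ grows, so some ultrafilter $\U$ on $A$ contains them all. Its limit $u$ lies in the closed set $R$.

    A nonconstant unary polynomial $f$ of $A$ is given by a term in which the variable occurs and whose parameters lie in $R$. Hence $f(0) = 0$. If $S$ contains these parameters, then $f$ maps $D_S$ into $R \setminus S$, so $f$ is not constant on any member of $\U$. Thus two unary polynomials that agree on a member of $\U$ are either both constant or both nonconstant, and in either case they agree at $0$. So $0$ is an equational limit of $\U$. But $(0,u)$ is a $2$-snag, and therefore $u \not\sqsubseteq 0$.
\end{example}

\begin{remark}
    This example does not produce a second topology on $A$. We do not know whether (i) implies any of (ii)--(iv) in Corollary~\ref{cor:iff} when $\V_T$ is not finitely generated.
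\end{remark}

\end{document}
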